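# A short proof that finitely presented covers of topological full groups contain free subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benli and Özdemir proved that a finitely presented group which maps onto the commutator subgroup of the topological full group of an infinite minimal subshift contains a non-abelian free subgroup. We give a short proof from the definitions. It uses two commutators in the full group, chosen independently of the cover, and produces an explicit free pair from any lifts of them.

## 1. Introduction

Let $X\subseteq A^{\mathbb Z}$ be an infinite minimal subshift over a finite alphabet $A$, with shift $(Tx)_i=x_{i+1}$. The *topological full group* $[[T]]$ consists of the homeomorphisms $f$ of $X$ of the form $f(x)=T^{n_f(x)}x$, where $n_f\colon X\to\mathbb Z$ is continuous. Its commutator subgroup is denoted $[[T]]'$.

**Theorem 1** (Benli–Özdemir [1]). *Every finitely presented group that maps onto $[[T]]'$ contains a non-abelian free subgroup. In particular, $[[T]]'$ is not finitely presented.*

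**Previous work.** Matui [8] proved that $[[T]]'$ is simple, finitely generated and not finitely presented. Grigorchuk and Medynets gave another proof of the last fact [5] and found an infinite presentation [6]. Juschenko and Monod [7] proved that $[[T]]$ is amenable.

To our knowledge, the only earlier proof of Theorem 1 is that of [1]. It truncates the presentation of [6] and maps the truncated groups to full groups of irreducible shifts of finite type. It constructs free subgroups there, using the decomposition of such a shift into mixing components. Finally, it uses identities between local 3-cycles to show that these free subgroups lie in the images of the truncated groups.

**What is new.** Our proof needs no presentation or generating set of $[[T]]'$, no structure theory of shifts of finite type, and neither simplicity nor amenability of $[[T]]'$. The free pair is written down inside the cover itself, so there is no membership in an image to verify. The argument also gives a stronger statement.

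**Theorem 2.** *There are two commutators $\bar g,\bar b$ in $[[T]]$ with the following property. Let $G$ be a finitely presented group, let $\pi\colon G\to[[T]]$ be a homomorphism, and suppose that $g,b\in G$ satisfy $\pi(g)=\bar g$ and $\pi(b)=\bar b$. Then there is $m\ge1$ such that, with $a=g^mbg^{-m}$, the elements $ab$ and $ba$ freely generate a free group of rank two.*

The first assertion of Theorem 1 follows at once, and holds equally for every subgroup of $[[T]]$ containing $\bar g$ and $\bar b$. The second assertion follows from amenability, as in [1]. Section 4 gives a direct proof of it instead.

**Ideas taken from elsewhere.** That finitely many relations persist on sequences which look locally like points of $X$ is the starting point of both [8, Theorem 5.7] and [1]. Showing that a word is non-trivial by writing it along a line goes back to van Douwen [3], and is used in [4] and [1]. First-return maps on parallel copies of a clopen set appear in Matui's embedding of the lamplighter group [9, Theorem 2.4], which follows [2]. No result of these papers is used in our proofs.

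## 2. The two commutators

Let $L$ be the set of finite words that occur in points of $X$. Since $X$ is infinite and minimal, it has no periodic point. We need three standard facts.

**(F1)** *Each word of $L$ occurs in every $x\in X$, with gaps bounded independently of $x$.* By minimality and compactness, finitely many translates of its cylinder cover $X$.

**(F2)** *For each $K$, distinct occurrences of any sufficiently long word in a point of $X$ start at least $K$ apart.* Otherwise $L$ has arbitrarily long words with a period less than $K$, and compactness gives a periodic point.

**(F3)** *For each $n$, there are a word $w$ of length $n$ and letters $c\ne d$ with $wc,wd\in L$.* Otherwise each letter of a point is determined by the preceding $n$ letters. The point is then eventually periodic, and a limit of its shifts is periodic.

Replacing each point by its sequence of windows of a fixed length gives a conjugate subshift. So by (F2) we may assume that equal letters in a point of $X$ are at least $3$ apart. By (F3) and the pigeonhole principle, we can then fix letters $e$ and $c\neq d$ such that

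$$
\text{there are arbitrarily long words } w \text{ ending in } e \text{ with } wc,\ wd\in L. \tag{1}
$$

For $x\in X$, identify the orbit of $x$ with $\mathbb Z$ by $T^ix\leftrightarrow i$. Then $[[T]]$ acts on the positions of $x$ by
$$f\cdot_x i=i+n_f(T^ix).$$
By compactness, each $f$ has a *radius*: an integer $R$ such that the displacement $f\cdot_x i-i$ has absolute value at most $R$ and depends only on the word $x_{i-R}\cdots x_{i+R}$. Conversely, any such local rule that permutes the positions of every $x\in X$ defines an element of $[[T]]$. Products act from right to left.

Call a position $i$ a *marker* if it carries the letter $e$, and write $i^+$ and $i^-$ for the next and previous markers. By (F1), there is a constant $D$ with $3\le i^+-i\le D$. In particular, the triples $\{i,i+1,i+2\}$ at different markers are disjoint. Define $\bar g,\bar b\in[[T]]$ by applying the following rules at every marker $i$ and fixing all other positions:

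$$
\bar g:\qquad i\mapsto i^+,\qquad i+1\mapsto i^-+1; \tag{2}
$$

$$
\bar b:\qquad
\begin{cases}
\text{the cycle } i\mapsto i+1\mapsto i+2\mapsto i, & \text{if the letter at } i+1 \text{ is } c,\\
\text{the inverse cycle}, & \text{otherwise.}
\end{cases} \tag{3}
$$

Thus $\bar g$ moves the markers forwards and their right-hand neighbours backwards.

Both elements are commutators. Let $r\in[[T]]$ send each marker $i$ to $i^+$, and let $t\in[[T]]$ swap each marker $i$ with $i+1$, all other positions being fixed in each case. Then $\bar g=rtr^{-1}t^{-1}$. Also $t\bar bt^{-1}=\bar b^{-1}$, so $\bar b=\bar b^{-2}=t\bar bt^{-1}\bar b^{-1}$.

## 3. Proof of Theorem 2

### Step 1. $G$ acts on every sequence that looks locally like $X$

Choose a finite symmetric generating set $S$ of $G$ containing $g$ and $b$. Choose finitely many defining relators, written as words in $S$ and including $ss^{-1}$ for each $s\in S$. Let $\ell$ bound their lengths, and let $R\ge D+1$ be a radius for every $\pi(s)$, $s\in S$. Put $N=2\ell R+1$, and call $y\in A^{\mathbb Z}$ *admissible* if all its subwords of length $N$ lie in $L$.

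For admissible $y$, $s\in S$ and $i\in\mathbb Z$, define
$$s\cdot_y i=\pi(s)\cdot_x i,$$
where $x$ is any point of $X$ that agrees with $y$ on $[i-R,i+R]$.

This defines an action of $G$ on $\mathbb Z$. Indeed, applying a relator to $i$ takes at most $\ell$ steps, and so reads only letters in $[i-\ell R,i+\ell R]$. On this interval $y$ agrees with a single point $x\in X$. The relator fixes the position $i$ of $x$, so it also fixes the position $i$ of $y$.

In this action, $g$ and $b$ still obey the rules (2) and (3). This is because the gaps between markers of $y$ still lie between $3$ and $D$, and the two rules read only letters within distance $D+1\le R$ of the position being moved.

### Step 2. Two interchangeable blocks

By (1), there is a word $w$ of length $N$ ending in $e$ with $wc,wd\in L$. Using (F1), extend $wc$ and $wd$ to the right until $w$ occurs again. This gives words
$$\alpha=c\cdots w,\qquad \beta=d\cdots w,\qquad\text{with } w\alpha,\ w\beta\in L.$$
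Every bi-infinite concatenation of copies of $\alpha$ and $\beta$ is admissible: each copy is preceded by $w$, so each subword of length $N$ lies in $w\alpha$ or in $w\beta$.

The blocks $\alpha\beta$ and $\beta\alpha$ have the same length $M$ and contain the letter $e$ the same number $m\geq 1$ of times. Both end in $e$. The first begins with $c$ and the second does not. Put $a=g^mbg^{-m}$.

Given any signs $\varepsilon_k\in\{1,-1\}$, $k\in\mathbb Z$, form an admissible sequence $y$ by filling the interval $[kM+1,(k+1)M]$ with $\alpha\beta$ if $\varepsilon_k=1$, and with $\beta\alpha$ if $\varepsilon_k=-1$. Each $kM$ is a marker, and $(k+1)M$ is the $m$-th marker after it. So by (2) and (3), in the action associated with $y$,

$$
g^m\colon kM\mapsto (k+1)M,\qquad
g^{-m}\colon kM+1\mapsto (k+1)M+1,\qquad
b^{\varepsilon_k}\colon kM\mapsto kM+1 .
$$

It follows that $a^{-\varepsilon_{k+1}}b^{\varepsilon_k}$ sends $kM$ to $(k+2)M$:

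$$
kM\xrightarrow{\ b^{\varepsilon_k}\ }kM+1
\xrightarrow{\ g^{-m}\ }(k+1)M+1
\xrightarrow{\ b^{-\varepsilon_{k+1}}\ }(k+1)M
\xrightarrow{\ g^{m}\ }(k+2)M. \tag{4}
$$

### Step 3. The free subgroup

Consider an element

$$
h=a^{n_{2q-1}}b^{n_{2q-2}}\cdots a^{n_1}b^{n_0},\qquad q\ge1,\quad\text{no } n_k \text{ divisible by } 3. \tag{5}
$$

Choose the signs so that $\varepsilon_k\equiv(-1)^kn_k\pmod 3$ for $0\le k<2q$. By (3), $b^3$ and its conjugate $a^3$ act trivially on the positions of the resulting sequence $y$. Applying (4) for $k=0,2,\dots,2q-2$ therefore gives $h\cdot_y0=2qM$. Hence $h\ne1$ in $G$.

Now take a non-empty cyclically reduced word in $ab$ and $ba$, and write it out cyclically in $a$ and $b$. The four factors $ab$, $ba$, $b^{-1}a^{-1}$, $a^{-1}b^{-1}$ begin with four different letters, so nothing cancels. Any three consecutive letters contain a whole factor, so they are not all equal. The word is therefore conjugate to one of the form (5) with all $n_k\in\{\pm1,\pm2\}$, and is non-trivial in $G$. Thus $ab$ and $ba$ freely generate a free group. $\square$

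## 4. $[[T]]'$ is not finitely presented

Suppose that $G=[[T]]'$ is finitely presented. Apply Section 3 with $\pi$ the inclusion and all $\varepsilon_k=1$. The sequence $y$ is $M$-periodic, so the action of $G$ descends to $\mathbb Z/M\mathbb Z$. There $\bar b$ acts non-trivially, since it sends $0$ to $1$.

By (F2), choose $v\in L$ beginning with $e$ whose occurrences start at least $M+5$ apart. Cut each $x\in X$ just before every occurrence of $v$. By (F1), the pieces spell only finitely many distinct words $p_1,\dots,p_u$. Permuting the positions within each piece, by a permutation that depends only on the word it spells, embeds $\prod_j\operatorname{Sym}(|p_j|)$ in $[[T]]$.

Every cut lies just before a marker, so none splits a 3-cycle of $\bar b$. Hence $\bar b$ lies in the subgroup $Q=\prod_j\operatorname{Alt}(|p_j|)$. Each factor of $Q$ is a non-abelian simple group of order greater than $M!$. So $Q=Q'\le G$, and $Q$ acts trivially on $\mathbb Z/M\mathbb Z$. This contradiction completes the proof of Theorem 1. $\square$
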